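\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\mathbb{N}^\mathbb{N}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Sier}{\mathbb{S}}
\newcommand{\opens}{\mathcal{O}}
\newcommand{\comps}{\mathcal{K}}
\newcommand{\isFull}{\mathrm{isFull}}
\newcommand{\name}[1]{\textsc{#1}}

\title{Noetherian Quasi-Polish Spaces and K\H{o}nig's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A space is $\nabla$-compact if one can decide, with finitely many mindchanges, whether a given $\Delta^0_2$-subset is the whole space. De Brecht and Pauly proved that, up to an oracle, the $\nabla$-compact quasi-Polish spaces are exactly the Noetherian ones. Their argument adapts the proof of the computable Hausdorff--Kuratowski theorem.

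We give a short proof from K\H{o}nig's lemma. The mindchanges of a machine form a tree without infinite branches, and compactness of the open sets lets us prune it to a finite tree. Finitely many inclusions between open sets then settle whether the machine accepts every point. The same lemma yields the topological form of the theorem, concerning finite subcovers of $\Sigma^0_2$-covers.
\end{abstract}

\section{Introduction}

\subsubsection*{Noetherian spaces}

\begin{definition}
A topological space is \emph{Noetherian} if it has no infinite sequence $U_0 \subsetneq U_1 \subsetneq \cdots$ of open subsets.
\end{definition}

Equivalently, all its open subsets are compact. Indeed, the union of such a sequence is not compact, while an open cover without a finite subcover gives a strictly increasing sequence of finite unions. The book by \name{Goubault-Larrecq} \cite{gl} covers the general theory.

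\subsubsection*{Quasi-Polish spaces}

The quasi-Polish spaces of \name{de Brecht} \cite{db} are the countably based spaces that admit a Smyth-complete quasi-metric. Apart from the countable base, we use one fact about them: the non-empty ones are open continuous images of Baire space.

\subsubsection*{Compactness for $\Delta^0_2$-sets}

\name{De Brecht} and \name{Pauly} \cite{dbp} characterized the Noetherian quasi-Polish spaces by compactness with $\Delta^0_2$-sets in place of open sets. Their theorem has two forms. The topological form says that $\Delta^0_2$-covers have finite subcovers, and they derive it from the Baire category theorem. It is closely related to the theorem of \name{Hoffmann} \cite{hoffmann} that a space is Noetherian and sober iff its Skula topology is compact Hausdorff.

The synthetic form says that the equation $A = X$, for a $\Delta^0_2$-set $A$, is decidable with finitely many mindchanges. Its proof\footnote{Our description of \cite{dbp}, and our comparisons with it, refer to the arXiv version.} builds on the computable Hausdorff--Kuratowski theorem of \name{Pauly} \cite{ordinals}. The mindchange positions of a machine for $A$ are put into the Kleene--Brouwer order, which indexes a transfinite chain of open sets. Minima of $\Delta^0_2$-subsets of this well-order are shown to be computable with finitely many mindchanges. Iterated minimization then locates the places where the chain grows, and so expresses $A$ as a Boolean combination of open sets. A separate argument decides whether such a combination is the whole space.

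\subsubsection*{Our contributions}

We obtain both forms (Theorems \ref{theo:cover} and \ref{theo:main}) from one application of K\H{o}nig's lemma (Lemma \ref{lem:key}). After a machine has read a word $w$, the points on which it can still change its mind form an open set. That set is compact, so finitely many extensions of $w$ account for it. Repeating this from the empty word produces a finite tree. An algorithm need not follow the construction: it can search through all finite sets of words, testing each by inclusions between open sets. No well-order, minimization procedure, normal form for Boolean combinations or category argument is needed.

Several ingredients have been used before. Following mindchanges along an open surjection from Baire space is also the starting point of \cite{dbp}. Describing sets by differences in a tree of open sets is familiar from the work of \name{Selivanov} \cite{selivanov}. Words after which no mindchange can occur are the locking sequences of \name{Blum} and \name{Blum} \cite{blum}. Our use of K\H{o}nig's lemma resembles the classical decomposition of a Noetherian space into irreducible components. Finally, the routine Propositions \ref{prop:inclusion}, \ref{prop:oracle} and \ref{prop:converse} adapt arguments from \cite[Section 4]{dbp}. We prove them in full, and assume no result of \cite{dbp}.

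\subsubsection*{Structure of the article}

Section \ref{sec:top} is purely topological, and contains the key lemma and the theorem on covers. Section \ref{sec:background} recalls the language of computable analysis, and Section \ref{sec:noeth} the effective version of being Noetherian. The main theorem is proved in Section \ref{sec:main}. Section \ref{sec:other} shows that the argument also works under a weaker effectivity assumption.

\section{Mindchanges on Noetherian quasi-Polish spaces}
\label{sec:top}

\subsection{Background on quasi-Polish spaces}

A set is $\Sigma^0_2$ if it is a countable union of differences of open sets, and $\Delta^0_2$ if both it and its complement are $\Sigma^0_2$. We write $\N^*$ for the set of finite words over $\N$, $\varepsilon$ for the empty word, and $w\Baire$ for the set of infinite extensions of a word $w$.

\begin{theorem}[{\name{de Brecht} \cite[Lemma 38]{db}}]
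For every non-empty quasi-Polish space $\X$ there is an open continuous surjection $\delta : \Baire \to \X$.
\end{theorem}

Both forms of the main theorem are trivial for the empty space. From now on, $\X$ is a non-empty quasi-Polish space with underlying set $X$, and $\delta$ is a fixed open continuous surjection onto it. The sets
\[ B_w := \delta[w\Baire] \qquad (w \in \N^*) \]
are open, and $B_\varepsilon = X$.

\subsection{Finite certificates}

\begin{definition}
A \emph{guesser} is a map $g : \N^* \to \N$ that is eventually constant along the prefixes of each $p \in \Baire$. Its eventual value is denoted by $g^\infty(p)$. Write $w \lhd v$ if $v$ extends $w$ and $g(v) \neq g(w)$, and put
\[ M_w := \bigcup \{B_v \mid w \lhd v\}. \]
A \emph{certificate} for $g$ is a finite set $F \subseteq \N^*$ such that $\varepsilon \in F$ and
\begin{equation}
\label{eq:cert}
M_w \subseteq \bigcup \{B_v \mid v \in F,\ |v| > |w|\} \quad \text{for all } w \in F.
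\end{equation}
\end{definition}

There is no infinite chain $w_0 \lhd w_1 \lhd \cdots$, since $g$ would not be eventually constant along its union.

\begin{lemma}
\label{lem:key}
Let $g$ be a guesser.
\begin{enumerate}
\item Every $x \in B_w \setminus M_w$ equals $\delta(p)$ for some $p$ with $g^\infty(p) = g(w)$.
\item If $F$ is a certificate for $g$, then $X = \bigcup_{w \in F} (B_w \setminus M_w)$.
\item If $\X$ is Noetherian, then $g$ has a certificate.
\end{enumerate}
\begin{proof}
\begin{enumerate}
\item Take $p \in w\Baire$ with $\delta(p) = x$. Every prefix $v$ of $p$ has $x \in B_v$. As $x \notin M_w$, none of them satisfies $w \lhd v$.
\item Given $x$, take a longest $w \in F$ with $x \in B_w$. There is one because $\varepsilon \in F$. By \eqref{eq:cert}, $x \notin M_w$.
\item Each $M_w$ is open and hence compact, so we can choose a finite $S_w \subseteq \{v \mid w \lhd v\}$ with $M_w = \bigcup_{v \in S_w} B_v$. The sequences $(w_0,\ldots,w_k)$ with $w_0 = \varepsilon$ and $w_{i+1} \in S_{w_i}$ form a finitely branching tree without an infinite branch. By K\H{o}nig's lemma it is finite. The set $F$ of words occurring in it contains $\varepsilon$, and includes $S_w$ whenever it contains $w$. Thus $F$ is a certificate. \qedhere
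\end{enumerate}
\end{proof}
\end{lemma}

\subsection{Finite subcovers}

The topological form of the theorem follows by choosing a suitable guesser. The later sections do not depend on it.

\begin{theorem}[\name{de Brecht} \& \name{Pauly} \cite{dbp}]
\label{theo:cover}
For quasi-Polish $\X$, these conditions are equivalent:
\begin{enumerate}
\item $\X$ is Noetherian.
\item Each cover of $\X$ by $\Sigma^0_2$-sets has a finite subcover.
\item Each cover of $\X$ by $\Delta^0_2$-sets has a finite subcover.
\end{enumerate}
\begin{proof}
\begin{description}
\item[$1. \Rightarrow 2.$] Each open set is a finite union of basic open sets, so there are only countably many open sets. The given cover is therefore refined by a countable cover consisting of differences of open sets. Their preimages under $\delta$ are $F_\sigma$. Hence $\Baire = \bigcup_{n \in \N} C_n$, where each $C_n$ is closed and each $\delta[C_n]$ lies in a member of the cover.

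Let $g(w)$ be the least $n$ such that $C_n$ meets $w\Baire$. As the $C_n$ are closed, $g$ is a guesser and $g^\infty(p)$ is the least $n$ with $p \in C_n$. Lemma \ref{lem:key} gives a finite $F$ with $X = \bigcup_{w \in F} \delta[C_{g(w)}]$.
\item[$2. \Rightarrow 3.$] Immediate.
\item[$3. \Rightarrow 1.$] Open sets $U_0 \subsetneq U_1 \subsetneq \cdots$, together with $X \setminus \bigcup_n U_n$, would form a $\Delta^0_2$-cover without a finite subcover. \qedhere
\end{description}
\end{proof}
\end{theorem}

\section{Background}
\label{sec:background}

\subsubsection*{Computable analysis}

We use the standard notions from \cite{weihrauch,pauly}. In a represented space, points are given by names in $\Baire$. A map is computable if some machine turns names of arguments into names of values, and continuous if it is computable relative to some oracle. The continuous maps form a represented space $\mathcal{C}(\Y,\mathbf{Z})$, whose names consist of a machine and an oracle. Evaluation, composition and currying are computable.

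In Sierpi\'nski space $\Sier = \{0,1\}$, the sequence $0^\omega$ names $0$ (false), and all other sequences name $1$ (true). The space of open sets is $\opens(\X) = \mathcal{C}(\X,\Sier)$, and countable unions are computable in it. In the space $\comps(\X)$ of saturated compact sets, $K$ is given by a name of the map $\opens(\X) \to \Sier$ that sends $V$ to the truth value of $K \subseteq V$.\footnote{Continuity of this map forces compactness in the usual sense. As $\X$ is countably based, it suffices to consider a countable open cover $(V_n)_{n \in \N}$ of $K$. The set of $q \in \{0,1\}^\N$ with $K \subseteq \bigcup_{q(n) = 1} V_n$ is open and contains $1^\omega$, so it contains some $1^N0^\omega$.}

As usual, $\X$ carries an admissible representation, for instance by enumerations of basic neighbourhoods. Then $\opens(\X)$ consists of the topologically open sets, and $\delta$ is continuous in the above sense. We call $\delta$ \emph{effective} if both $\delta$ and $w \mapsto B_w : \N^* \to \opens(\X)$ are computable. This always holds relative to some oracle. The proof in \cite{dbp} works with an effectively open total representation, which is a special case of an effective $\delta$.

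\subsubsection*{Finitely many mindchanges}

A name in $\Y^\nabla$ is a sequence containing finitely many reset marks, whose part after the last mark is a name in $\Y$ (see \cite{synthetic}). Identifying sets with their characteristic functions, one puts $\Delta^0_2(\X) := \mathcal{C}(\X,\Sier^\nabla)$.

We treat names in $\Sier^\nabla$ as eventually constant sequences of bits. To get the bits from a name, write $1$ whenever the part since the latest reset has confirmed truth, and $0$ otherwise. To go back, reset whenever the bit changes. A condition is \emph{decidable in the limit} if its truth value is computable in $\Sier^\nabla$. Finite Boolean combinations of such conditions are again decidable in the limit, by combining the bits termwise.

\begin{observation}
\label{obs:guesser}
From a name of $f \in \mathcal{C}(\Baire,\Sier^\nabla)$ we can compute a guesser $g : \N^* \to \{0,1\}$ with $g^\infty = f$.
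\begin{proof}
Run the machine for $f$ on $w$ for $|w|$ steps, stopping if it asks for further input. Let $g(w)$ be the last bit written, or $0$ if there is none.
\end{proof}
\end{observation}

\section{Effectively Noetherian spaces}
\label{sec:noeth}

\begin{definition}[\cite{dbp}]
The space $\X$ is \emph{$\nabla$-computably Noetherian} if $U \mapsto U$ is a well-defined computable map from $\opens(\X)$ to $\comps(\X)^\nabla$.
\end{definition}

Such a space is Noetherian, since its open sets are compact. We need two simple facts about the notion.

\begin{proposition}
\label{prop:inclusion}
If $\X$ is $\nabla$-computably Noetherian, then $U \subseteq V$ is decidable in the limit from $U,V \in \opens(\X)$.
\begin{proof}
Compute $U \in \comps(\X)^\nabla$, and use the output to semidecide $U \subseteq V$, starting afresh at every reset. At each step write $1$ if the current attempt has succeeded, and $0$ otherwise. The last attempt uses a correct name of $U$.
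\end{proof}
\end{proposition}

\begin{proposition}
\label{prop:oracle}
If $\X$ is Noetherian, then it is $\nabla$-computably Noetherian relative to some oracle.
\begin{proof}
For finite $E \subseteq \N^*$ put $B_E := \bigcup_{w \in E} B_w$. Take an oracle that makes $\delta$ effective and decides all inclusions $B_E \subseteq B_{E'}$.

A name of an open set $U$ lets us semidecide $\delta(p) \in U$. Listing the words on which this procedure accepts, we compute finite sets $E_0 \subseteq E_1 \subseteq \cdots$ such that the sets $U[s] := B_{E_s}$ have union $U$. As $\X$ is Noetherian, $U[s] = U$ for all large $s$.

In particular, for open $V$ we have $B_E \subseteq V$ iff $B_E \subseteq V[t]$ for some $t$. This is semidecidable, so we can compute $B_E \in \comps(\X)$ from $E$. Now, given $U$, start writing a name of $U[0] \in \comps(\X)$. Go through $s = 0,1,\ldots$, and whenever $U[s+1] \not\subseteq U[s]$, reset and start on a name of $U[s+1]$. There are finitely many resets, and the last name denotes $U$.
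\end{proof}
\end{proposition}

\section{Noetherian spaces and $\nabla$-compactness}
\label{sec:main}

\begin{definition}[\cite{dbp}]
Let $\isFull : \Delta^0_2(\X) \to \Sier^\nabla$ send $A$ to the truth value of $A = X$. The space $\X$ is \emph{$\nabla$-compact} if this map is computable.
\end{definition}

\begin{theorem}[\name{de Brecht} \& \name{Pauly} \cite{dbp}]
\label{theo:main}
For quasi-Polish $\X$, these conditions are equivalent:
\begin{enumerate}
\item $\X$ is Noetherian.
\item $\X$ is $\nabla$-computably Noetherian relative to some oracle.
\item $\X$ is $\nabla$-compact relative to some oracle.
\end{enumerate}
\end{theorem}

The main implication is the next lemma. As in \cite{dbp}, it introduces no oracle.

\begin{lemma}
\label{lem:forward}
If $\delta$ is effective and $\X$ is $\nabla$-computably Noetherian, then $\X$ is $\nabla$-compact.
\begin{proof}
Given $A \in \Delta^0_2(\X)$, use Observation \ref{obs:guesser} to compute a guesser $g$ with $g^\infty = \chi_A \circ \delta$. By Lemma \ref{lem:key}(1), $\chi_A$ has the constant value $g(w)$ on $B_w \setminus M_w$. So if $F$ is any certificate for $g$, Lemma \ref{lem:key}(2) shows that $A = X$ iff
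\begin{equation}
\label{eq:full}
B_w \subseteq M_w \quad \text{for all } w \in F \text{ with } g(w) = 0.
\end{equation}
Each of \eqref{eq:cert} and \eqref{eq:full} is a finite conjunction of inclusions between open sets that are computable from $g$ and $F$. By Proposition \ref{prop:inclusion}, both are decidable in the limit. It remains to evaluate \eqref{eq:full} at the first $F$ satisfying \eqref{eq:cert}.

Explicitly, let $F_0,F_1,\ldots$ effectively list the finite sets of words containing $\varepsilon$. At stage $s$, take the least $n \leq s$ for which the $s$-th guess says that $F_n$ satisfies \eqref{eq:cert}, or $n = 0$ if there is none. Output the $s$-th guess as to whether $F_n$ satisfies \eqref{eq:full}. By Lemma \ref{lem:key}(3), the list contains a first certificate $F_m$. Once $s \geq m$ and the guesses about $F_0,\ldots,F_m$ have settled, we have $n = m$ and the output is correct.
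\end{proof}
\end{lemma}

\begin{proposition}
\label{prop:converse}
If $\X$ is $\nabla$-compact relative to some oracle, then it is Noetherian.
\begin{proof}
Suppose that $U_0 \subsetneq U_1 \subsetneq \cdots$ are open, with union $U$. For $q \in \Baire$ let
\[ A_q := (X \setminus U) \cup \bigcup_{i \in \N} U_{q(i)}. \]
Then $A_q = X$ iff $q$ is unbounded. The map $q \mapsto A_q \in \Delta^0_2(\X)$ is computable relative to the sequence $(U_n)_{n \in \N}$: on input $x$, guess $1$ until $x \in U$ is confirmed, then $0$ until $x \in \bigcup_i U_{q(i)}$ is confirmed, and then $1$ forever.

Applying Observation \ref{obs:guesser} to $q \mapsto \isFull(A_q)$, we get a guesser $g$ with $g^\infty(q) = 1$ iff $q$ is unbounded. As $\lhd$ has no infinite chain, some word $w$ has no $v$ with $w \lhd v$. Then $g^\infty$ is constant on $w\Baire$, although this set contains both bounded and unbounded sequences.
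\end{proof}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Proposition \ref{prop:oracle} gives $1. \Rightarrow 2.$ For $2. \Rightarrow 3.$, enlarge the oracle so that $\delta$ is effective, and relativize Lemma \ref{lem:forward}. Proposition \ref{prop:converse} gives $3. \Rightarrow 1.$
\end{proof}

The conversion of $\Delta^0_2$-sets into Boolean combinations, which is the main step in \cite{dbp}, comes out of the same search.

\begin{corollary}
Under the hypotheses of Lemma \ref{lem:forward}, from $A \in \Delta^0_2(\X)$ we can compute with finitely many mindchanges an expression of $A$ as a finite union of differences of open sets.
\begin{proof}
For any certificate $F$ we have $A = \bigcup \{B_w \setminus M_w \mid w \in F,\ g(w) = 1\}$. Output this expression for the current candidate $F_n$, and reset whenever $n$ changes.
\end{proof}
\end{corollary}

Quantifier elimination follows as in \cite{dbp}.

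\begin{corollary}
Let $\X$ be Noetherian and quasi-Polish, and let $\Y$ be any represented space. Quantification over $\X$ gives continuous maps $\forall, \exists : \Delta^0_2(\X \times \Y) \to \Delta^0_2(\Y)$, which are computable under the hypotheses of Lemma \ref{lem:forward}. Hence the $\Delta^0_2$-predicates are closed under Boolean operations and under quantifiers ranging over Noetherian quasi-Polish spaces.
\begin{proof}
The characteristic function of $\forall(R)$ is $y \mapsto \isFull(\{x \mid (x,y) \in R\})$, and $\exists = \neg\forall\neg$.
\end{proof}
\end{corollary}

\section{Other notions of effective quasi-Polish space}
\label{sec:other}

\name{De Brecht}, \name{Pauly} and \name{Schr\"oder} \cite{overt} call a space \emph{precomputable quasi-Polish} if it is computably isomorphic to a lightface $\Pi^0_2$-subspace of the Scott domain $\mathcal{P}(\omega)$. This definition does not ask for a total representation. A small change to $\lhd$ extends Lemma \ref{lem:forward} to these spaces, still without an oracle.

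\begin{proposition}
Every $\nabla$-computably Noetherian precomputable quasi-Polish space is $\nabla$-compact.
\begin{proof}
Let $\delta$ be the partial representation of $\X \subseteq \mathcal{P}(\omega)$ by enumerations. Then $B_w$ consists of the points containing all numbers enumerated by $w$, so $w \mapsto B_w$ is computable. The domain of $\delta$ is $\Pi^0_2$. Hence there is a computable monotone $\lambda : \N^* \to \N$ that is unbounded along $p$ exactly when $\delta(p)$ is defined.

Require guessers to converge only on the domain of $\delta$, and add $\lambda(v) > \lambda(w)$ to the definition of $w \lhd v$. The union of an infinite $\lhd$-chain would lie in the domain, so there is still no such chain. In Lemma \ref{lem:key}(1), all sufficiently long prefixes $v$ of $p$ have $\lambda(v) > \lambda(w)$, and therefore $g(v) = g(w)$. The remaining parts of Lemma \ref{lem:key}, and the proofs of Observation \ref{obs:guesser} and Lemma \ref{lem:forward}, are unchanged.
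\end{proof}
\end{proposition}

\end{document}
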